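\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\sch}{\mathfrak{S}}
\newcommand{\mb}{\overline{\mathcal{M}}_{0,3}(X,d)}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{Log-concavity in Schubert calculus and a conjecture of Ross and Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Ross and Wu that derived Schur polynomials are
Schur log-concave. It follows from a Khovanskii--Teissier inequality for
classes on $G/P$, which holds coefficient by coefficient in ordinary, quantum
and equivariant quantum cohomology.
\end{abstract}

\maketitle

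\section{Introduction}

The complete symmetric polynomials are log-concave in a strong sense: the
difference $h_i^2-h_{i-1}h_{i+1}$ is a Schur polynomial. Lam, Postnikov and
Pylyavskyy (\cite{LPP}) showed that many similar differences of products of
Schur polynomials are {\it Schur positive}, that is, have nonnegative
coefficients in the Schur basis.

Another sequence arises from the study of positive vector bundles. For a
polynomial $f(z_1,\dots,z_n)$, define its {\it derived polynomials} $f^{(i)}$ by
\[ f(z_1+t,\dots,z_n+t)=\sum_i f^{(i)}(z_1,\dots,z_n)\,t^i . \]
When $f$ is a Schur polynomial $s_\lambda$, they describe how a Schur class of
a vector bundle changes under a twist by a line bundle. Ross and Toma
(\cite{RT1,RT2}) proved Hodge--Riemann relations and numerical log-concavity
results for these classes. Ross and Wu (\cite{RW}) then conjectured that
\begin{equation}\label{rw}
\bigl(s_\lambda^{(i)}\bigr)^2-s_\lambda^{(i-1)}s_\lambda^{(i+1)}
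\end{equation}
is Schur positive for all $n$, $\lambda$ and $i$. They proved this when $i=1$
and $\lambda$ is a rectangle, a hook, $(k,k,1)$ or $(3,2^{k-1})$.

The purpose of this paper is to prove the conjecture, in a stronger form which
does not require $f$ to be symmetric.\\

\noindent{\bf Theorem A.} {\it Let $f$ be a product of Schubert polynomials and
let $1\le i\le j$. Then $f^{(i)}f^{(j)}-f^{(i-1)}f^{(j+1)}$ is a nonnegative
combination of Schubert polynomials. In particular, \eqref{rw} is Schur
positive.}\\

This is a special case of a statement about any homogeneous space $X=G/P$. Let
$\pi:V\to X$ be a morphism from an irreducible projective variety, let $L$ be a
line bundle on $V$, and put
\[ p_i=\pi_*\bigl(c_1(L)^i\cap[V]\bigr)\in H^*(X). \]
Write $\circ$ for the quantum product.\\

\noindent{\bf Theorem B.} {\it If $L$ is nef and $1\le i\le j$, then
$p_i\circ p_j-p_{i-1}\circ p_{j+1}$ is a nonnegative combination of Schubert
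classes times monomials in the quantum parameters. For $i=j=1$ this holds for
every line bundle $L$.}\\

Theorem \ref{main} below also contains a torus equivariant version, with
positivity in the sense of Graham (\cite{Gr}). In \S 7 we give two more
consequences. The homogeneous components of a stable Grothendieck polynomial
$G_\lambda$ are Schur log-concave, and the product of a Schubert class with its
image under a simple reflection is Schubert positive.

The proof has two steps. We first move two copies of $V$ independently, and
find that a fixed Schubert coefficient of $p_i\circ p_{m-i}$ is, up to a
constant, a mixed intersection number on an irreducible variety which does not
depend on $i$. These coefficients therefore form a log-concave sequence. Since
the product is commutative, the sequence is also symmetric, so it increases
toward its middle.

Both steps have precedents. The link between irreducibility and log-concavity
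was exploited by Huh (\cite{Hu}), and its compatibility with products, for the
monomial basis, appears in \cite{Al,RSW}. For Schur polynomials and the cup
product, the conclusion of the first step can also be read off from the
inequality of Ross and Toma for two nef bundles (\cite{RT2}); what settles
\eqref{rw} is then the symmetry. Two copies of one object are used in a similar
way, to obtain monomial positivity for matroids, in \cite{CCLW}. For other
recent inequalities between Schur classes see \cite{LS}. In the equivariant
quantum setting we use Mihalcea's device of pushing forward to $X\times X$ and
letting two copies of a unipotent group act (\cite{Mi}), together with the
transversality method of Anderson and Anderson--Chen (\cite{An,AC}).

\section{Cohomology of $G/P$}

We work over $\cx$, and varieties are reduced and irreducible. Let $G$ be a
semisimple group of adjoint type, $T\subset B\subset P$ a maximal torus, a
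Borel subgroup and a parabolic subgroup, and $X=G/P$. Let $B^-$ be the opposite
Borel subgroup, $U^-$ its unipotent radical, and $\alpha_1,\dots,\alpha_r$ the
simple roots.

For a $T$-fixed point $wP$ of $X$, let $X(w)$ and $Y(w)$ be the closures of its
$B$-orbit and of its $B^-$-orbit. The classes $\sigma(w)=[X(w)]$ form a basis
of $H^*(X)$, and the classes $[Y(w)]$ form the dual basis. We will use the
following observation several times.

\begin{lemma}\label{homog}
Let $W$ be a $G$-variety and $\varphi:W\to X$ an equivariant morphism. Then
$\varphi$ is Zariski locally trivial, with reduced and irreducible fibers.
\end{lemma}

\begin{proof}
The map $G\to X$ has sections over the sets $O$ of an open cover. Such a
section gives an isomorphism
$O\times\varphi^{-1}(eP)\simeq\varphi^{-1}(O)$, and the right side is a
nonempty open subset of $W$.
\end{proof}

In type A we use the variety $Fl(n;N)$ of flags
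$S_1\subset\dots\subset S_n\subset\cx^N$ with $\dim S_i=i$, and the classes
$z_i=-c_1(S_i/S_{i-1})$. The Schubert polynomials $\sch_w$ which involve only
$z_1,\dots,z_n$ form a basis of $\z[z_1,\dots,z_n]$, and they include the Schur
polynomials in these variables. For $N$ large, those of a given degree
represent distinct Schubert classes of $Fl(n;N)$ (see \cite{Ma}). Hence a
polynomial is Schubert positive if its class is so for all large $N$, and a
symmetric polynomial is Schubert positive exactly when it is Schur positive.

\section{Equivariant cohomology}

\subsection{General facts}
We refer to \cite{AF} for equivariant classes and their push-forwards. Let
$x_i\in H^2_T(pt)$ be the first Chern class of the one-dimensional $T$-module
$\cx_{-\alpha_i}$, so that $\Lambda=H_T^*(pt)=\z[x_1,\dots,x_r]$. The classes
$\sigma(w)^T=[X(w)]_T$ and $[Y(w)]_T$ are dual $\Lambda$-bases of $H^*_T(X)$.

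Fix a monomial $x^J=x_1^{j_1}\cdots x_r^{j_r}$, of degree $|J|$, and put
\[ \bp=\pp^{j_1}\times\dots\times\pp^{j_r}. \]
The simple roots are a basis of the character lattice. So there is a principal
$T$-bundle $E\to\bp$ for which $E\times_T\cx_{-\alpha_i}$ is the pull-back of
$\oo(1)$ from the $i$-th factor. For a $T$-variety $V$ write
$V_\bp=E\times_TV$. A $T$-linearized line bundle $L$ on $V$ gives a line bundle
$L_\bp$ on $V_\bp$. Equivariant classes on $V$ restrict to ordinary classes on
$V_\bp$, compatibly with pull-back and proper push-forward. For $h\in\Lambda$,
\begin{equation}\label{coef}
\int_\bp h=\text{the coefficient of $x^J$ in $h$.}
\end{equation}

If a character $\chi$ is a nonnegative combination of negative roots, then
$E\times_T\cx_\chi$ is globally generated. Call a $T$-linearized line bundle
$L$ on $V$ {\it admissible} if it is an equivariant quotient of
$R\otimes\oo_V$, for a finite dimensional $T$-module $R$ all of whose weights
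are such combinations. Then $L_\bp$ is globally generated, for every $J$. On a
projective variety, any globally generated linearized line bundle becomes
admissible after a twist by a suitable character.

\subsection{A group acting on $X_\bp$}
Let $T$ act on $U^-$ by conjugation. Then $U^-_\bp$ is a group scheme over
$\bp$ which acts on $X_\bp$. Following \cite{An}, let $\Gamma$ be its group of
global sections. The exponential map identifies $U^-_\bp$ with the vector
bundle $E\times_T\mathrm{Lie}(U^-)$, which is globally generated. Thus $\Gamma$
is a connected algebraic group acting on $X_\bp$ over $\bp$, and the evaluation
map
\begin{equation}\label{eval}
\Gamma\times\bp\longrightarrow U^-_\bp
\end{equation}
is smooth and surjective, with affine spaces as fibers.

\section{Quantum and equivariant quantum cohomology}

For a multidegree $d$, let $\mb$ be the space of three-pointed genus zero
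stable maps, with evaluation maps $ev_1,ev_2,ev_3$ (\cite{FP}). It is a
projective $G$-variety; its irreducibility is proved in \cite{KP,Th}. By Lemma
\ref{homog}, the map $ev_3$ is flat and
\[ Z_{w,d}=ev_3^{-1}(Y(w)) \]
is a projective $T$-variety. The equivariant quantum product (\cite{Kim}) of
$a,b\in H^*_T(X)$ is
\begin{equation}\label{prod}
a\circ b=\sum_{w,d}\Bigl(\int_{Z_{w,d}}ev_1^*a\cdot ev_2^*b\Bigr)\,
q^d\,\sigma(w)^T ,
\end{equation}
where the integrals are equivariant push-forwards to a point. The same formula
without $T$ defines the quantum product on $H^*(X)[q]$. Both products are
commutative, and the terms with $d=0$ give the cup product.

We call a class {\it positive} if it is a nonnegative combination of the
{\it basis elements} $q^d\sigma(w)$, or, in the equivariant case, of the basis
elements $x^Jq^d\sigma(w)^T$.

\section{The log-concavity theorem}

\subsection{Preliminaries}
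Let $\pi:V\to X$ be a morphism from a projective variety and $L$ a line bundle
on $V$. We treat two cases together.

\begin{itemize}
\item In the {\it ordinary case} there are no further assumptions. Here we set
$J=0$, $\bp=pt$, $V_\bp=V$ and $\Gamma=G$, and ``admissible'' means nef.
\item In the {\it equivariant case} $V$ is a $B$-variety, $\pi$ is
$B$-equivariant, line bundles are $T$-linearized, and all classes are
$T$-equivariant. Here $\bp$ and $\Gamma$ are those of \S 3.
\end{itemize}

\noindent In both cases put $p_i(V,L)=\pi_*(c_1(L)^i\cap[V])$ for $i\ge0$.

We need the following form of the Khovanskii--Teissier inequality.

\begin{prop}\label{kt}
Let $A_1,A_2$ be nef line bundles on a projective variety $S$ of dimension $m$,
and put $e_i=\int_Sc_1(A_1)^ic_1(A_2)^{m-i}$. Then $e_i\ge0$ and
$e_i^2\ge e_{i-1}e_{i+1}$. Moreover $e_i\ge\min(e_k,e_l)$ whenever
$k\le i\le l$.
\end{prop}

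\begin{proof}
For ample classes the $e_i$ are positive and log-concave (\cite{La}, \S 1.6),
which implies the last inequality. All the inequalities pass to the limit.
\end{proof}

The next lemma is the source of irreducibility. Let $\pi_k:V_k\to X$, for
$k=1,2$, be as above, and let $\Gamma^2=\Gamma\times\Gamma$ act on
$(X\times X)_\bp$ factor by factor.

\begin{lemma}\label{flat}
The morphism
\[ \mu:\Gamma^2\times(V_1\times V_2)_\bp\longrightarrow(X\times X)_\bp,\qquad
(\gamma,v)\longmapsto\gamma\cdot(\pi_1\times\pi_2)(v), \]
is flat, and its nonempty fibers are irreducible.
\end{lemma}

\begin{proof}
In the ordinary case $\mu$ is the product of the two maps $G\times V_k\to X$,
and Lemma \ref{homog} applies to each.

In the equivariant case, apply Lemma \ref{homog} to the map
$G\times_BV_k\to X$ given by $[g,v]\mapsto g\pi_k(v)$. The part of
$G\times_BV_k$ lying over the open cell $U^-B/B$ is $U^-\times V_k$. Hence the
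$T$-equivariant map $U^-\times V_k\to X$ is flat, and its nonempty fibers are
irreducible. Now factor $\mu$ as
\[ \Gamma^2\times(V_1\times V_2)_\bp\longrightarrow
(U^-\times V_1\times U^-\times V_2)_\bp\longrightarrow(X\times X)_\bp . \]
By \eqref{eval}, the first map is smooth and surjective with irreducible
fibers. Over an open set of $\bp$ on which $E$ is trivial, the second map is
the product of the identity with the two maps just considered.
\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{main}
The following hold in the ordinary case and in the equivariant case.
\begin{enumerate}
\item[(a)] Let $L_1$ and $L_2$ be admissible line bundles on $V_1$ and $V_2$,
and let $m\ge0$. The coefficients of a fixed basis element in the products
\[ p_i(V_1,L_1)\circ p_{m-i}(V_2,L_2),\qquad 0\le i\le m, \]
form a nonnegative log-concave sequence without internal zeros.
\item[(b)] Let $L$ be admissible and $p_i=p_i(V,L)$. Then
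$p_i\circ p_j-p_{i-1}\circ p_{j+1}$ is positive for $1\le i\le j$.
\item[(c)] For every $L$, the class $p_1\circ p_1-p_0\circ p_2$ is positive.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a basis element, with indices $J,d,w$. If $a_k$ is a polynomial in first
Chern classes of line bundles on $V_k$, let $\langle a_1,a_2\rangle$ be the
coefficient of this basis element in
\[ \pi_{1*}(a_1\cap[V_1])\circ\pi_{2*}(a_2\cap[V_2]). \]
All three parts rest on the following statement.\\

\noindent{\it Claim: Either $\langle\ ,\ \rangle$ vanishes identically, or
there are a projective variety $S$, morphisms $g_k:S\to(V_k)_\bp$ and an
integer $c>0$ such that
\[ \langle a_1,a_2\rangle=c\int_Sg_1^*a_1\cdot g_2^*a_2
\qquad\text{for all }a_1,a_2. \]}

We prove the Claim below. Assume it for now, and assume that the pairing is not
zero, since otherwise there is nothing to prove.

In (a), the coefficients are
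$e_i=\langle c_1(L_1)^i,c_1(L_2)^{m-i}\rangle$. They all vanish unless
$m=\dim S$. If $m=\dim S$, apply Proposition \ref{kt} to the nef bundles
$A_k=g_k^*(L_k)_\bp$.

For (b), take $V_1=V_2=V$, $L_1=L_2=L$ and $m=i+j$. The product $\circ$ is
commutative, so the pairing is symmetric and $e_{i-1}=e_{j+1}$. Proposition
\ref{kt} gives
\[ e_i\ge\min(e_{i-1},e_{j+1})=e_{i-1}, \]
and $e_i-e_{i-1}$ is the coefficient in question.

For (c), again take $V_1=V_2=V$. Passing to the normalization does not change
the classes $p_i$, so we may assume that $V$ is normal. We may also assume that
$\dim S=2$. Choose a line bundle $H$ on $V$ with $H_\bp$ ample. In the
equivariant case this is done by linearizing a power of an ample bundle and
twisting it by a large multiple of $-\alpha_1-\dots-\alpha_r$. Put
$\xi=c_1(L)$ and $\eta=c_1(H)$, and consider the divisor classes
\[ D=g_1^*\xi-g_2^*\xi,\qquad A=g_1^*\eta+g_2^*\eta \]
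on $S$. The class $A$ is nef. By the symmetry of the pairing,
\[ c\,(D\cdot A)=\langle\xi\eta,1\rangle+\langle\xi,\eta\rangle
-\langle\eta,\xi\rangle-\langle1,\xi\eta\rangle=0 . \]
If $A$ is numerically trivial, then $g_1$ and $g_2$ are constant and $D=0$.
Otherwise the Hodge index theorem, on a resolution of $S$, shows that the
intersection form is negative semidefinite on $A^\perp$. In both cases
\[ 0\ge c\,D^2=2\langle1,\xi^2\rangle-2\langle\xi,\xi\rangle , \]
which proves (c).
\end{proof}

\begin{proof}[Proof of the Claim]
Put
\[ M=(X\times X)_\bp,\qquad W=(V_1\times V_2)_\bp,\qquad Z=(Z_{w,d})_\bp . \]
These are projective varieties, and $M$ is smooth. Let $\Pi:W\to M$ and
$F:Z\to M$ be induced by $\pi_1\times\pi_2$ and by $(ev_1,ev_2)$. Regard $a_1$
and $a_2$ as classes on $W$. The external product of the two classes
$\pi_{k*}(a_k\cap[V_k])$ restricts on $M$ to $\Pi_*(a_1a_2\cap[W])$. So
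\eqref{coef}, \eqref{prod} and the projection formula give
\begin{equation}\label{onM}
\langle a_1,a_2\rangle=\int_M\Pi_*(a_1a_2\cap[W])\cdot F_*[Z].
\end{equation}
Since $\Gamma^2$ is connected, we may replace $\Pi$ in \eqref{onM} by
$\gamma\Pi$, for any $\gamma\in\Gamma^2$.

Consider the closed set
\[ \mathcal S=\{(\gamma,v,z)\in\Gamma^2\times W\times Z:\
\gamma\Pi(v)=F(z)\}. \]
If $\mathcal S$ does not dominate $\Gamma^2$, then $\gamma\Pi(W)$ and $F(Z)$
are disjoint for some $\gamma$, and the pairing vanishes. Assume that it does
dominate $\Gamma^2$.

With its scheme structure as a fiber product, $\mathcal S\to Z$ is a base
change of $\mu$. By Lemma \ref{flat} it is flat, hence open, and its nonempty
fibers are irreducible. As $Z$ is irreducible, $\mathcal S$ is irreducible, of
dimension $\dim\Gamma^2+\dim W+\dim Z-\dim M$. From now on give $\mathcal S$
the reduced structure.

The variety $\mathcal S$ is the inverse image of the diagonal under the map
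$(\gamma,v,z)\mapsto(\gamma\Pi(v),F(z))$ to $M\times M$, and it has the
expected dimension. Therefore the refined pull-back of
$[\Gamma^2\times W\times Z]$ along the diagonal equals $e[\mathcal S]$ for an
integer $e>0$ (\cite{Fu}, Proposition 7.1). Refined pull-backs commute
(\cite{Fu}, Theorem 6.4). So for general $\gamma$, the refined pull-back of
$[\{\gamma\}\times W\times Z]$ is $e[\mathcal S_\gamma]$, where
$\mathcal S_\gamma$ is the fiber over $\gamma$. Formula \eqref{onM} becomes
\[ \langle a_1,a_2\rangle=e\int_{\mathcal S_\gamma}a_1a_2 . \]

The fiber $\mathcal S_\gamma$ may be reducible. However, $a_1a_2$ is a
polynomial in first Chern classes of line bundles defined on all of
$\mathcal S$. By Lemma \ref{components} in the Appendix, it has the same
integral on every irreducible component of $\mathcal S_\gamma$. Let $S$ be one
of these components, and let $g_1,g_2$ be the projections. The Claim holds with
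$c$ equal to $e$ times the number of components.
\end{proof}

Theorem B is the ordinary case of parts (b) and (c).

\section{Derived Schur and Schubert polynomials}

Let $B_n\subset GL(n)$ be the stabilizer of the standard flag. It acts on
$\Hom(\cx^n,\cx^k)$ through the source. A closed $B_n$-stable subvariety $C$ of
this space is a cone, and it has a multidegree $f_C(z_1,\dots,z_n)$, where the
entries of the $i$-th column have degree $z_i$.

For $w\in S_n$, the Schubert polynomial $\sch_w$ is of this form, with $C$ the
transpose of a matrix Schubert variety (\cite{KM}, Theorem A). Also
$f_{C\times C'}=f_Cf_{C'}$, for $C\times C'\subset\Hom(\cx^n,\cx^{k+k'})$.
Adding unused variables does not change derived polynomials. So Theorem A is a
special case of the following result.

\begin{thm}\label{derived}
Let $f=f_C$ for a closed $B_n$-stable subvariety
$C\subset\Hom(\cx^n,\cx^k)$, and let $1\le i\le j$. Then
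\[ f^{(i)}f^{(j)}-f^{(i-1)}f^{(j+1)} \]
is Schubert positive. If $f$ is a symmetric polynomial in $z_1,\dots,z_{n'}$
for some $n'\le n$, this difference is Schur positive in those variables.
\end{thm}

\begin{proof}
Take $N>n$ large and $X=Fl(n;N)$. Let $\pp^R$ be the projective space of lines
in $\Hom(\cx^N,\cx^k)$, with hyperplane class $t$. We may assume $R\ge j+1$.
Define
\[ V=\{(S_\bullet,[\varphi])\in X\times\pp^R:\ \varphi\,\iota\in C\}, \]
where $\iota:\cx^n\to S_n$ is any isomorphism taking the standard flag to
$S_\bullet$. The projection $\pi:V\to X$ is locally trivial, and its fiber is
the projectivization of $C\times\Hom(\cx^{N-n},\cx^k)$. Thus $V$ is
irreducible, and its codimension equals that of $C$.

The cone $C$ determines a subcone of the vector bundle
$\Hom(S_n\otimes\oo(-1),\cx^k)$ on $X\times\pp^R$. The line bundle
$(S_l/S_{l-1})^*\otimes\oo(1)$ has class $z_l+t$, so this subcone has class
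$f(z_1+t,\dots,z_n+t)$. Its inverse image under the tautological section is
$V$, which has the expected codimension. Hence
\[ e[V]=\sum_l f^{(l)}(z)\,t^l \]
for an integer $e>0$. With $L=\oo(1)|_V$, this gives
$e\,p_l(V,L)=f^{(R-l)}$ for $0\le l\le R$.

Apply Theorem \ref{main}(b) to the indices $1\le R-j\le R-i$ and set $q=0$. It
shows that $f^{(j)}f^{(i)}-f^{(j+1)}f^{(i-1)}$ is Schubert positive in
$H^*(Fl(n;N))$. Both assertions now follow from the last paragraph of \S 2.
\end{proof}

For example, $s_2(z_1+t,z_2+t)=s_2+3s_1t+3t^2$, and \eqref{rw} with $i=1$
equals $6s_2+9s_{1,1}$.

\section{Two further applications}

The stable Grothendieck polynomial $G_\lambda$ represents the structure sheaf
of a Schubert variety in the $K$-theory of a Grassmannian (\cite{Bu}). Write
$G_\lambda=\sum_{l\ge0}(-1)^lG_{\lambda,l}$, where the symmetric function
$G_{\lambda,l}$ is homogeneous of degree $|\lambda|+l$.

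\begin{cor}
For $1\le i\le j$, the symmetric function
$G_{\lambda,i}G_{\lambda,j}-G_{\lambda,i-1}G_{\lambda,j+1}$ is Schur positive.
\end{cor}

\begin{proof}
We may assume $\lambda\neq\varnothing$. Let $\nu$ be the conjugate partition,
and let $\omega$ be the involution which conjugates the indices of Schur
functions. For $n$ large, the duality theorem of \cite{Ye} gives
\begin{equation}\label{groth}
\sum_l(\omega G_{\lambda,l})(z_1,\dots,z_n)=
\frac{\det\bigl(z_a^{\nu_b+n-b}(1-z_a)^{-\nu_b}\bigr)_{1\le a,b\le n}}
{\prod_{a<b}(z_a-z_b)} .
\end{equation}
The monomial $\prod_bz_b^{\nu_b+n-b}$ has decreasing exponents, so it is a
Schubert polynomial. For $N$ large it is the class of a Schubert variety
$\Omega\subset Fl(n;N)$. The bundle $\mathcal E=\bigoplus_aS_{\lambda_a}$ has
rank $|\lambda|$, and $c(\mathcal E)^{-1}=\prod_b(1-z_b)^{-\nu_b}$.

Let $V$ be the bundle of lines in $\mathcal E|_\Omega$, with its projection to
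$X=Gr(n,N)$. The bundle $L=\oo(1)$ is nef, because $\mathcal E$ is a subbundle
of a trivial bundle. Push-forward from $Fl(n;N)$ to $X$ is antisymmetrization
followed by division by $\prod_{a<b}(z_a-z_b)$. So \eqref{groth} says that
$p_{|\lambda|-1+l}(V,L)=\omega G_{\lambda,l}$. Apply Theorem \ref{main}(b) with
$q=0$, let $N$ and $n$ grow, and apply $\omega$.
\end{proof}

A simple reflection $s=s_\alpha$ acts on $H^*_T(G/B)$. In terms of restrictions
to fixed points the action is $(sa)|_v=a|_{vs}$, and in type A it exchanges two
adjacent variables $z_i$ and $z_{i+1}$. It does not preserve positivity: for
instance $s_1\sch_{s_1}=\sch_{s_2}-\sch_{s_1}$. Nevertheless:

\begin{cor}
For every $w$ and every simple reflection $s$, the class
$\sigma(w)^T\cdot s\bigl(\sigma(w)^T\bigr)$ is positive in $H^*_T(G/B)$. In
particular $\sch_w\cdot s_i(\sch_w)$ is Schubert positive.
\end{cor}

\begin{proof}
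Let $\rho:G/B\to X=G/P_\alpha$ be the $\pp^1$-bundle associated with $\alpha$.
Let $L$ be its relative tangent bundle and $\tau$ the equivariant first Chern
class of $L$. Then $\tau$ is not a zero divisor, $s\tau=-\tau$, and
$\rho^*\rho_*b=(b-sb)/\tau$. Take $V=X(w)\subset G/B$ and $a=\sigma(w)^T$. We
find
\[ \rho^*p_0=\frac{a-sa}{\tau},\qquad\rho^*p_1=a+sa,\qquad
\rho^*p_2=\tau\,(a-sa). \]
Hence $\rho^*(p_1^2-p_0p_2)=4\,a\cdot sa$. Since $\rho^*$ takes Schubert
classes to Schubert classes, the result follows from Theorem \ref{main}(c) with
$q=0$.
\end{proof}

\section{Appendix - The components of a general fiber}

We prove here the standard fact which was used at the end of \S 5.

\begin{lemma}\label{components}
Let $h:\mathcal S\to Q$ be a projective dominant morphism of varieties, and let
$m=\dim\mathcal S-\dim Q$. There is a dense open set $Q_0\subset Q$ with the
following property. For $\gamma\in Q_0$, the fiber $\mathcal S_\gamma$ is
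reduced of pure dimension $m$, and for any line bundles $A_1,\dots,A_m$ on
$\mathcal S$, the number $\int_Sc_1(A_1)\cdots c_1(A_m)$ is the same for all
irreducible components $S$ of $\mathcal S_\gamma$.
\end{lemma}

\begin{proof}
Let $\widetilde{\mathcal S}$ be the normalization of $\mathcal S$, and let
$\widetilde{\mathcal S}\to Q'\to Q$ be the Stein factorization. Then $Q'$ is
irreducible and finite over $Q$. In characteristic zero a general fiber of
$\widetilde{\mathcal S}\to Q'$ is normal. It is also connected, hence
irreducible.

Choose $Q_0$ so that its inverse image $Q_0'\subset Q'$ is \'etale over it, and
so that $\widetilde{\mathcal S}$ is flat over $Q'_0$ with reduced irreducible
fibers. The non-normal locus of $\mathcal S$ is a proper closed subset. After
shrinking $Q_0$, we may therefore assume that each $\mathcal S_\gamma$ is
reduced of pure dimension $m$, and that this locus meets it in dimension less
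than $m$.

The fibers of $\widetilde{\mathcal S}$ over the points of $Q_0'$ above $\gamma$
now map birationally onto the components of $\mathcal S_\gamma$. They belong to
a flat projective family over the connected base $Q_0'$, and intersection
numbers of line bundles are constant in such a family.
\end{proof}

\begin{thebibliography}{CCLW}

\bibitem[Al]{Al} P. Aluffi, {\it Lorentzian polynomials, Segre classes, and
adjoint polynomials of convex polyhedral cones}, Adv. Math. 437 (2024).

\bibitem[An]{An} D. Anderson, {\it Positivity in the cohomology of flag bundles
(after Graham)}, preprint, 2007.

\bibitem[AC]{AC} D. Anderson and L. Chen, {\it Positivity of equivariant
Gromov--Witten invariants}, Math. Res. Lett. 22 (2015).

\bibitem[AF]{AF} D. Anderson and W. Fulton, {\it Equivariant cohomology in
algebraic geometry}, Cambridge University Press, 2023.

\bibitem[Bu]{Bu} A. Buch, {\it A Littlewood--Richardson rule for the $K$-theory
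of Grassmannians}, Acta Math. 189 (2002).

\bibitem[CCLW]{CCLW} S. Cao, K. Chen, Y. Li and Y. Wu, {\it Dowling's
polynomial conjecture for independent sets of matroids}, preprint, 2026.

\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, {\it Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, 1997.

\bibitem[Gr]{Gr} W. Graham, {\it Positivity in equivariant Schubert calculus},
Duke Math. J. 109 (2001).

\bibitem[Hu]{Hu} J. Huh, {\it Milnor numbers of projective hypersurfaces and
the chromatic polynomial of graphs}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Kim]{Kim} B. Kim, {\it On equivariant quantum cohomology}, Internat.
Math. Res. Notices (1996).

\bibitem[KP]{KP} B. Kim and R. Pandharipande, {\it The connectedness of the
moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror
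symmetry, World Scientific, 2001.

\bibitem[KM]{KM} A. Knutson and E. Miller, {\it Gr\"obner geometry of Schubert
polynomials}, Ann. of Math. 161 (2005).

\bibitem[LPP]{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, {\it Schur
positivity and Schur log-concavity}, Amer. J. Math. 129 (2007).

\bibitem[LS]{LS} M. Larson and A. Stapledon, {\it Positivity properties of
Schur classes}, arXiv:2609.13025.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Ma]{Ma} L. Manivel, {\it Symmetric functions, Schubert polynomials and
degeneracy loci}, SMF/AMS Texts and Monographs 6, 2001.

\bibitem[Mi]{Mi} L. C. Mihalcea, {\it Positivity in equivariant quantum
Schubert calculus}, Amer. J. Math. 128 (2006).

\bibitem[RSW]{RSW} J. Ross, H. S\"uss and T. Wannerer, {\it Dually Lorentzian
polynomials}, preprint, 2023.

\bibitem[RT1]{RT1} J. Ross and M. Toma, {\it Hodge--Riemann relations for Schur
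classes of ample vector bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[RT2]{RT2} J. Ross and M. Toma, {\it On Hodge--Riemann cohomology
classes}, in Birational geometry, K\"ahler--Einstein metrics and degenerations,
Springer, 2023.

\bibitem[RW]{RW} J. Ross and K.-Y. Wu, {\it Schur positivity of difference of
products of derived Schur polynomials}, preprint, 2024.

\bibitem[Th]{Th} J. F. Thomsen, {\it Irreducibility of
$\overline{M}_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).

\bibitem[Ye]{Ye} D. Yeliussizov, {\it Duality and deformations of stable
Grothendieck polynomials}, J. Algebraic Combin. 45 (2017).

\end{thebibliography}

\end{document}
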